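\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dl}{\,{\rm d}\lambda}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{The point vortex limit of a shrinking rigid body\\ from energy and impulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
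A rigid body moves freely in a bounded planar cavity filled with an irrotational perfect fluid, with a prescribed circulation around it. Glass, Munnier and Sueur proved that the body follows the Kirchhoff--Routh point vortex when its size and mass tend to zero and the circulation is nonzero, and that it follows a massive point vortex when its mass is kept fixed. We give a short proof of both theorems.

The proof rests on the conservation of energy and on an exact balance law for the total impulse. Both are compared with their point vortex counterparts by means of Green's formula and one trace inequality. In the massless regime the impulse defines a guiding center, along which the Kirchhoff--Routh stream function is almost constant, and this bounds the velocity of the body. We need no multi-scale expansion and no normal form, and disks need no separate dynamical argument. The proof also gives a rate of convergence and a quantitative lower bound on the collision time.
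\end{abstract}

\tableofcontents

\section{Introduction}

Since Helmholtz and Kirchhoff, a small region of intense vorticity in a planar perfect fluid has been modelled by a point vortex. In a bounded domain a single point vortex is driven by the boundary alone, and it travels along a level line of the Kirchhoff--Routh stream function. Turkington \cite{Turk} derived this law from the Euler equations with concentrated vorticity; see \cite{MP} for several vortices.

Another derivation replaces the vortex core by a small rigid body with circulation. There are two regimes. In Case (i) the mass of the body is fixed, and in Case (ii) it vanishes with the size. For a rotational fluid filling the plane they were treated by Glass, Lacave and Sueur in \cite{GLS} and \cite{GLS2} respectively. For an irrotational fluid in a cavity both were treated by Glass, Munnier and Sueur \cite{GMS}; see also the notes \cite{Sueur}. The analysis was later extended to several bodies in a rotational fluid \cite{GS} and adapted to axisymmetric rings \cite{Meyer}.

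The purpose of this paper is to give a short, self-contained proof of the convergence theorems of \cite{GMS}; see Theorems~\ref{thm:i} and \ref{thm:ii}.

The main difficulty lies in Case (ii). The inertia of the body, added inertia included, is of a small order $\mu$. A transfer of energy of order one from the circulating flow to the body would thus produce velocities of order $\mu^{-1/2}$, and conservation of energy alone does not forbid it. In \cite{GMS} this is excluded by expanding the potentials, the added inertia and the forces in powers of the size. Cancellations between subprincipal terms lead to a normal form, on which a modulated energy estimate is performed. The other proofs that we know, in \cite{GS,Meyer}, also rely on expansions of the equation of motion and on a modulation.

We never expand the force on the body in Case (ii). Our first step is an exact identity: the derivative of the total impulse is an integral over the \emph{outer} boundary, where the flow is regular. Our second step is a static estimate. The energy and the velocity on the outer boundary are compared with those of a point vortex placed at the conformal center of the body, with errors controlled by the kinetic part of the energy. In the last step the impulse, rotated and divided by the circulation, gives a point $z$ close to the body which solves the point vortex equation up to a small error. The Kirchhoff--Routh stream function is then almost constant along $z$, so that only an energy of order $\mu$ can be transferred.

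The ingredients have a history. The impulse is Kelvin's; see \cite{Lamb,Saffman}. Combining the energy with the center of vorticity is the strategy of \cite{Turk}. The point $z$ is the analogue of the guiding center of a charged particle \cite{Northrop}. The analogy with charged particles is already drawn in \cite{GMS}, where it motivates a modulation of the velocity. The conformal center, the scaling of the angular velocity and the renormalization of the energy are also in \cite{GMS}, and our estimate \eqref{st:energy} is a version of the energy expansion obtained there. Our contribution is the observation that the two balance laws suffice, together with an elementary proof of the estimates that they require. No result of \cite{GMS} is used.

\section{Main results}

\subsection{A solid of fixed size}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected open set containing $0$. Let $\cS_0\subset\Omega$ be the closure of a smooth Jordan domain. The position of the solid is $q=(\vartheta,h)$, where $h$ is the center of mass and $\vartheta$ is the angle of the rotation $R(\vartheta)$. We set
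\[
\cS=h+R(\vartheta)\cS_0,\qquad \cF=\Omega\setminus\cS,\qquad u_\cS(x)=h'+\vartheta'(x-h)^\perp ,
\]
where $x^\perp=(-x_2,x_1)$. On $\partial\cF$, the unit normal $n$ points out of the fluid and the unit tangent $\tau$ is defined by $n=\tau^\perp$. Thus $\tau$ is counterclockwise on $\partial\cS$ and clockwise on $\partial\Omega$. With $\nabla^\perp f=(\nabla f)^\perp$,
\begin{equation}\label{conv}
\nabla^\perp f\cdot n=\partial_\tau f,\qquad \nabla^\perp f\cdot\tau=-\partial_n f .
\end{equation}
Given the mass $m>0$, the moment of inertia $\cJ>0$ and the circulation $\gamma\in\R$, the equations are
\begin{subequations}\label{sys}
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla\Pi=0\ \text{ in }\cF,\label{euler}\\
\dive u=\curl u=0\ \text{ in }\cF,\qquad \int_{\partial\cS}u\cdot\tau\ds=\gamma,\label{divcurl}\\
u\cdot n=u_\cS\cdot n\ \text{ on }\partial\cS,\qquad u\cdot n=0\ \text{ on }\partial\Omega,\label{bc}\\
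mh''=\int_{\partial\cS}\Pi n\ds,\qquad \cJ\vartheta''=\int_{\partial\cS}\Pi\,(x-h)^\perp\cdot n\ds,\label{newton}\\
q(0)=0,\qquad q'(0)=(\omega_0,\ell_0).
\end{gather}
\end{subequations}
We shall work with the energy and the impulse
\[
\mathcal E=\frac m2|h'|^2+\frac\cJ2|\vartheta'|^2+\frac12\int_\cF|u|^2\dx,\qquad
P=mh'+\int_\cF u\dx+\int_{\partial\Omega}(u\cdot\tau)\,x^\perp\ds .
\]

\begin{prop}\label{prop:laws}
Smooth solutions of \eqref{sys} satisfy
\begin{equation}\label{laws}
\mathcal E'=0,\qquad P'=\frac12\int_{\partial\Omega}|u|^2n\ds .
\end{equation}
\end{prop}

\begin{prop}\label{prop:cauchy}
System \eqref{sys} has a unique maximal smooth solution, the pressure being determined up to a function of time. If its lifespan is finite, then $d(\cS,\partial\Omega)\to0$ at the final time.
\end{prop}

Both facts are classical, and their proofs are recalled in Section~\ref{sec:exact}. In \cite{GMS} the system is written as an ordinary differential equation for $q$. The two formulations are the same; see Remark~\ref{rem:ode}.

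\subsection{Case (i): A shrinking solid of fixed mass}

For small $\eps>0$ we replace $\cS_0$, $m$ and $\cJ$ by
\begin{equation}\label{scaling}
\eps\cS_0,\qquad m_\eps=\alpha_\eps m_1,\qquad \cJ_\eps=\alpha_\eps\eps^2\cJ_1 ,
\end{equation}
where $0<\alpha_\eps\le1$. The data $m_1>0$, $\cJ_1>0$, $\gamma$, $\omega_0$ and $\ell_0$ do not depend on $\eps$. Let $q_\eps=(\vartheta_\eps,h_\eps)$ be the corresponding solution and $T_\eps$ its lifespan.

\medskip\noindent\emph{Kirchhoff--Routh stream function.} Write the Dirichlet Green function of $\Omega$ as
\[
\cG(x,y)=\frac1{2\pi}\ln|x-y|+g(x,y).
\]
The function $g$ is symmetric, harmonic in each variable, and smooth on $\overline\Omega\times\Omega$. We set
\[
\psi^\Omega(x)=\tfrac12g(x,x),\qquad u^\Omega=\nabla^\perp\psi^\Omega .
\]
The conformal radius of $\Omega$ at $x$ is $e^{-4\pi\psi^\Omega(x)}$, and it is at most $4d(x,\partial\Omega)$ by Koebe's theorem. Hence $\psi^\Omega\to+\infty$ at $\partial\Omega$.

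\begin{thm}\label{thm:i}
Let $\alpha_\eps=1$ and $\gamma\in\R$. Let $\overline h:[0,\overline T)\to\Omega$ be the maximal solution of
\begin{equation}\label{massive}
m_1\overline h''=\gamma\big(\overline h'-\gamma u^\Omega(\overline h)\big)^\perp,\qquad \overline h(0)=0,\quad\overline h'(0)=\ell_0 .
\end{equation}
Then $\liminf_{\eps\to0}T_\eps\ge\overline T$. For every $T<\overline T$, one has $h_\eps\rightharpoonup\overline h$ and $\eps\vartheta_\eps\rightharpoonup0$ in $W^{2,\infty}(0,T)$ weak-$\star$. Moreover, for small $\eps$,
\[
|h_\eps-\overline h|+|h_\eps'-\overline h'|+|\eps\vartheta_\eps'|^2\le C_T\,\eps\quad\text{on }[0,T].
\]
\end{thm}

\subsection{Case (ii): A shrinking solid of vanishing mass}

\noindent\emph{Conformal center.} Let $\lambda_0$ be the equilibrium measure of $\cS_0$. It is the probability measure on $\partial\cS_0$ whose logarithmic potential is constant on $\cS_0$ \cite{Ransford}. Since $\partial\cS_0$ is smooth, this potential is smooth up to the boundary in $\R^2\setminus\cS_0$. The conformal center of the solid is the point
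\[
c_\eps=h_\eps+\eps R(\vartheta_\eps)\zeta,\qquad\text{where }\ \zeta=\int X\dl_0(X).
\]
When the solid is a disk, $c_\eps$ is its geometric center.

\begin{thm}\label{thm:ii}
Let $\alpha_\eps\to0$ and $\gamma\ne0$. Let $\overline h$ be the solution of
\begin{equation}\label{vortex}
\overline h'=\gamma u^\Omega(\overline h),\qquad\overline h(0)=0,
\end{equation}
which is global since it conserves $\psi^\Omega$. There is $C>0$ such that $T_\eps\ge C^{-1}(\alpha_\eps+\eps^2)^{-1/2}$ for small $\eps$. In particular $T_\eps\to+\infty$. For every $T>0$ the following holds as $\eps\to0$.
\begin{enumerate}
\item[(a)] $|h_\eps-\overline h|\le C_T(\eps+\alpha_\eps)$ on $[0,T]$.
\item[(b)] $c_\eps\rightharpoonup\overline h$ in $W^{1,\infty}(0,T)$ weak-$\star$.
\item[(c)] If $\cS_0$ is not a disk, or if $\eps^2=O(\alpha_\eps)$, then $(\eps\vartheta_\eps',h_\eps')$ is bounded on $[0,T]$ and $h_\eps\rightharpoonup\overline h$ in $W^{1,\infty}(0,T)$ weak-$\star$.
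\end{enumerate}
\end{thm}

\section{Comments and organization of the paper}

\subsection{Comments}

In the numbering of the arXiv version of \cite{GMS}, Theorem~\ref{thm:i} contains Theorem 2.11. Theorem~\ref{thm:ii} contains Theorem 2.12, which is the main result there, and its variant for disks, Theorem 2.13. The rates and the explicit bound on $T_\eps$ are not stated in \cite{GMS}.

The mechanism of the proof can be seen on the model \eqref{massive} with a small mass $m$, that is $mh''=\gamma h'^\perp+\gamma^2\nabla\psi^\Omega(h)$; see \cite{ORG} for a study of such models by averaging. The point $z=h+\gamma^{-1}mh'^\perp$ satisfies $z'=\gamma u^\Omega(h)$, whence $\frac{d}{dt}\psi^\Omega(z)=O(m|h'|)$. Since $\frac m2|h'|^2-\gamma^2\psi^\Omega(h)$ is conserved,
\[
m|h'|^2\le Cm\Big(1+|h'|+\int_0^t|h'|\Big),
\]
and $h'$ is bounded independently of $m$. We show that the same computation applies to the solid.

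The argument uses the total impulse and the total energy, and it is designed for one body in an irrotational flow. We make no claim about the more general setting of \cite{GS}.

\subsection{Organization of the paper}

Section~\ref{sec:exact} contains the exact identities. In Section~\ref{sec:small} we state the static estimate, Proposition~\ref{prop:static}, and deduce approximate forms of the two balance laws. Theorems~\ref{thm:i} and \ref{thm:ii} are proved in Sections~\ref{sec:i} and \ref{sec:ii}. The estimates on the fluid velocity are postponed to Section~\ref{sec:est}. The proof of Theorem~\ref{thm:ii} uses neither Section~\ref{sec:i} nor Subsection~\ref{sec:acc}.

\section{Exact identities: Proofs of Propositions \ref{prop:laws} and \ref{prop:cauchy}}\label{sec:exact}

\subsection{Energy and impulse: Proof of Proposition \ref{prop:laws}}

The boundary of $\cF$ moves with normal velocity $u\cdot n$. The transport formula and \eqref{euler} therefore give
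\[
\frac{d}{dt}\,\frac12\int_\cF|u|^2\dx=-\int_{\partial\cS}\Pi\,u_\cS\cdot n\ds,\qquad
\frac{d}{dt}\int_\cF u\dx=-\int_{\partial\cS\cup\partial\Omega}\Pi n\ds .
\]
With \eqref{newton}, we get $\mathcal E'=0$ and
\[
\frac{d}{dt}\Big(mh'+\int_\cF u\dx\Big)=-\int_{\partial\Omega}\Pi n\ds .
\]
As $u$ is irrotational, \eqref{euler} reads $\partial_tu=-\nabla b$ with $b=\Pi+\frac12|u|^2$. Since $\partial_\tau x^\perp=n$,
\[
\frac{d}{dt}\int_{\partial\Omega}(u\cdot\tau)\,x^\perp\ds=-\int_{\partial\Omega}(\partial_\tau b)\,x^\perp\ds=\int_{\partial\Omega}b\,n\ds .
\]
Adding the last two identities gives the formula for $P'$. \qed

\subsection{Reduction to an ODE: Proof of Proposition \ref{prop:cauchy}}

Fix a position $q$ with $\cS\subset\Omega$. With $q^*=(\omega^*,\ell^*)\in\R^3$ we associate the rigid field and its stream function
\begin{equation}\label{sigma}
\xi[q^*]=\ell^*+\omega^*(x-h)^\perp=\nabla^\perp\sigma[q^*],\qquad
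\sigma[q^*]=\frac{\omega^*}2|x-h|^2-\ell^{*\perp}\cdot(x-h).
\end{equation}
The Kirchhoff potential $\varphi[q^*]$ is harmonic in $\cF$, with normal derivative $\xi[q^*]\cdot n$ on $\partial\cS$ and $0$ on $\partial\Omega$. Let $\psi$ be harmonic in $\cF$, zero on $\partial\Omega$ and constant on $\partial\cS$, and such that $\nabla^\perp\psi$ has circulation $1$. The unique solution of \eqref{divcurl}--\eqref{bc} is
\begin{equation}\label{decomp}
u=\nabla\varphi[q']+\gamma\nabla^\perp\psi .
\end{equation}
These fields depend smoothly on $q$, as one sees by transporting the problems to a fixed domain \cite[Chapter 5]{HP}.

Let $q(t)$ be any smooth curve and let $u$ be given by \eqref{decomp}. The field $\partial_tu$ is irrotational and has no circulation, so $\partial_tu=-\nabla b$ for some $b$. Thus \eqref{euler} holds with $\Pi=b-\frac12|u|^2$, and it remains to express \eqref{newton}. Writing $\varphi^*=\varphi[q^*]$ and $M_g={\rm diag}(\cJ,m,m)$, Green's formula turns it into
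\begin{equation}\label{newton2}
M_gq''\cdot q^*=\int_{\partial\cS}\Pi\,\partial_n\varphi^*\ds
=-\int_{\partial\cS}\Big(\varphi^*\,\partial_tu\cdot n+\frac12|u|^2\partial_n\varphi^*\Big)\ds\quad\text{for all }q^*.
\end{equation}
Write $u=\nabla^\perp\Psi$. By \eqref{bc}, the function $\Psi-\sigma[q']$ is constant along $\partial\cS$ at each time. We differentiate it along the trajectories of $u_\cS$, using $u_\cS\cdot\nabla\sigma[q']=0$ and $u_\cS\cdot\nabla\Psi=u_\cS^\perp\cdot u$. Up to a function of time, this gives on $\partial\cS$
\[
\partial_t\Psi=\sigma[q'']-w,\qquad\text{where }\ w=\vartheta'h'\cdot(x-h)+u_\cS^\perp\cdot u .
\]
Hence $\partial_tu\cdot n=\partial_n\varphi[q'']-\partial_\tau w$, and \eqref{newton2} is equivalent to
\begin{equation}\label{ode}
M_gq''\cdot q^*+\int_\cF\nabla\varphi[q'']\cdot\nabla\varphi^*\dx
=-\int_{\partial\cS}\Big(\frac12|u|^2\partial_n\varphi^*+w\,\partial_\tau\varphi^*\Big)\ds\quad\text{for all }q^*.
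\end{equation}
The left side is $M(q)q''\cdot q^*$ with $M(q)$ positive definite, and the right side depends smoothly on $(q,q')$. The Cauchy--Lipschitz theorem applies. Conservation of $\mathcal E$ bounds $q'$, so a solution can only cease to exist by reaching $\partial\Omega$. \qed

\begin{rem}\label{rem:ode}
Equation \eqref{ode} is the equation $Mq''+\langle\Gamma,q',q'\rangle=\gamma^2E+\gamma q'\times B$ of \cite{GMS}. Indeed, insert \eqref{decomp}, put $\varphi=\varphi[q']$, and use $\nabla^\perp\psi=-(\partial_n\psi)\tau$ on $\partial\cS$. The terms of degree two and one in $\gamma$ on the right side are
\[
-\frac{\gamma^2}2\int_{\partial\cS}|\partial_n\psi|^2\partial_n\varphi^*\ds
\quad\text{and}\quad
\gamma\int_{\partial\cS}\partial_n\psi\,\big(\partial_\tau\varphi\,\partial_n\varphi^*-\partial_n\varphi\,\partial_\tau\varphi^*\big)\ds .
\]
By definition these are $\gamma^2E\cdot q^*$ and $\gamma(q'\times B)\cdot q^*$. The remaining terms are those of a potential flow. For such a flow Newton's equations are the Euler--Lagrange equations of $\frac12M(q)q'\cdot q'$ (see \cite[Chapter VI]{Lamb} and \cite{Munnier}), which accounts for the Christoffel term $\Gamma$. This identification is not used below.
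\end{rem}

\section{Energy and impulse of a small solid}\label{sec:small}

From now on the solid is scaled as in \eqref{scaling}, and we drop the index $\eps$ from $h$, $\vartheta$ and $c$. Fix $\delta>0$ such that $0$ belongs to
\[
\Omega_\delta=\{x\in\Omega:\ d(x,\partial\Omega)>\delta\}.
\]
Unless otherwise stated, the constants $C$ and those in $O(\cdot)$ depend only on $\delta$, $\Omega$, $\cS_0$, $\gamma$, $m_1$, $\cJ_1$, $\omega_0$ and $\ell_0$. Choose $R_0$ with $\cS_0\subset B(0,R_0)$, and assume $4\eps R_0\le\delta$. If $c\in\Omega_\delta$, then
\begin{equation}\label{ball}
\cS\cup\{c\}\subset\cB:=B(h,\eps R_0)\subset\Omega_{\delta/2}.
\end{equation}

\subsection{Comparison with a point vortex}

The velocity field of a unit point vortex at $a\in\Omega$ is $V_a=\nabla^\perp\cG(\cdot,a)$. It satisfies two classical identities, the second being a case of Hadamard's variational formula.

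\begin{lem}\label{lem:pv}
For every $a\in\Omega$,
\[
\int_{\partial\Omega}(V_a\cdot\tau)\,x^\perp\ds=-a^\perp,\qquad
\frac12\int_{\partial\Omega}|V_a|^2n\ds=\nabla\psi^\Omega(a).
\]
\end{lem}

\begin{proof}
On $\partial\Omega$ we have $V_a=-\partial_n\cG(\cdot,a)\,\tau$, and $\partial_n\cG(\cdot,a)$ is the Poisson kernel. The first identity is Poisson's formula for $x^\perp$. The second is Poisson's formula for the harmonic function $(\nabla_x+\nabla_a)\cG(x,a)=(\nabla_x+\nabla_a)g(x,a)$ of $x$. Indeed this function equals $\partial_n\cG(\cdot,a)\,n$ on $\partial\Omega$, and $2\nabla\psi^\Omega(a)$ at $x=a$.
\end{proof}

Let $\lambda$ be the image of $\lambda_0$ under $X\mapsto h+\eps R(\vartheta)X$. It is a probability measure on $\partial\cS$ with barycenter $c$. Its potential
\[
N(x)=\frac1{2\pi}\int\ln|x-y|\dl(y)
\]
is equal on $\cS$ to a constant $\kappa_\eps$, which does not depend on $q$. We spread a unit vortex according to $\lambda$ and subtract it from $u$:
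\begin{equation}\label{split}
U=\int V_y\dl(y),\qquad v=u-\gamma U .
\end{equation}
We also set
\[
k=\|v\|_{L^2(\cF)},\qquad\rho=\eps^2+\eps k,\qquad p=(\eps\vartheta',h').
\]
The next statement concerns a fixed time and uses only \eqref{divcurl}--\eqref{bc}. It is proved in Subsection~\ref{sec:static}.

\begin{prop}\label{prop:static}
If $c\in\Omega_\delta$, then
\begin{gather}
\int_\cF|u|^2\dx=k^2-2\gamma^2\psi^\Omega(c)-\gamma^2\kappa_\eps+O(\rho),\label{st:energy}\\
u=\gamma V_c+O(\rho)\quad\text{uniformly on }\partial\Omega,\label{st:far}\\
k\le C\eps(1+|p|),\label{st:upper}\\
\eps^2|c'|+\Big|\int_\cF u\dx\Big|\le C\rho .\label{st:lower}
\end{gather}
If $\cS_0$ is not a disk, then moreover $\eps^2|p|\le C\rho$.
\end{prop}

\subsection{Approximate balance laws}

For small $\eps$ we have $c(0)=\eps\zeta\in\Omega_\delta$. Let $T_{\eps,\delta}$ be the supremum of the times $t<T_\eps$ such that $c([0,t])\subset\Omega_\delta$. By \eqref{ball} and Proposition~\ref{prop:cauchy}, if $T_{\eps,\delta}$ is finite then $T_{\eps,\delta}<T_\eps$ and $c(T_{\eps,\delta})\in\partial\Omega_\delta$. Consequently, for any $T>0$,
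\begin{equation}\label{boot}
c\in\Omega_{2\delta}\ \text{ on }[0,T]\cap[0,T_{\eps,\delta})\quad\Longrightarrow\quad T_\eps\ge T_{\eps,\delta}>T .
\end{equation}
We introduce the order of magnitude of the inertia, and twice the kinetic part of the energy:
\[
\mu=\alpha_\eps+\eps^2,\qquad\cK=m_\eps|h'|^2+\cJ_\eps|\vartheta'|^2+k^2 .
\]
Note that $\alpha_\eps|p|^2\le C\cK$.

\begin{cor}\label{cor:laws}
One has $\cK(0)\le C\mu$. On $[0,T_{\eps,\delta})$ one has $\cK\le C$ and
\begin{align}
\cK&=\cK(0)+2\gamma^2\big(\psi^\Omega(c)-\psi^\Omega(c(0))\big)+O(\rho),\label{E}\\
P&=m_\eps h'-\gamma c^\perp+O(\rho),\label{P}\\
P'&=\gamma^2\nabla\psi^\Omega(c)+O(\rho).\label{dP}
\end{align}
\end{cor}

\begin{proof}
By \eqref{st:upper}, $k(0)\le C\eps$. Hence $\cK(0)\le C\mu$ and $\rho(0)\le C\eps^2\le C\rho(t)$. Conservation of $\mathcal E$ and \eqref{st:energy} now give \eqref{E}. It follows that $\cK\le C+C\sqrt{\cK}$, so that $\cK\le C$ and $\rho\le C$.

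Inserting \eqref{st:far} and \eqref{st:lower} into the definition of $P$, and using Lemma~\ref{lem:pv}, we get \eqref{P}. Finally $|u|^2=\gamma^2|V_c|^2+O(\rho)$ on $\partial\Omega$, since $\rho\le C$. Thus \eqref{laws} and Lemma~\ref{lem:pv} give \eqref{dP}.
\end{proof}

\section{The massive limit in Case (i): Proof of Theorem \ref{thm:i}}\label{sec:i}

Here $\alpha_\eps=1$. Fix $T<\overline T$ and choose $\delta$ with $\overline h([0,T])\subset\Omega_{3\delta}$. In this section the constants may also depend on $T$.

\subsection{Passage to the limit}

We work on $[0,T]\cap[0,T_{\eps,\delta})$. The bound $\cK\le C$ gives $|p|\le C$. Then \eqref{st:upper} gives $k\le C\eps$ and $\rho\le C\eps^2$. Since $|c-h|\le C\eps$, integrating \eqref{dP} and using \eqref{P} yields
\[
m_1h'=m_1\ell_0+\gamma h^\perp+\gamma^2\int_0^t\nabla\psi^\Omega(h(s))\ds+O(\eps).
\]
By \eqref{massive}, $\overline h$ satisfies the same equation without the remainder. The field $\nabla\psi^\Omega$ is Lipschitz on $\Omega_{\delta/2}$, so Gronwall's lemma gives
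\[
|h-\overline h|+|h'-\overline h'|\le C\eps .
\]
For small $\eps$ this implies $c\in\Omega_{2\delta}$, so $T_\eps>T$ by \eqref{boot}. Thus $\liminf T_\eps\ge\overline T$.

The convergence of the angle follows from the energy. Identity \eqref{E} reads
\[
\cJ_1|\eps\vartheta'|^2+m_1|h'|^2-2\gamma^2\psi^\Omega(h)=m_1|\ell_0|^2-2\gamma^2\psi^\Omega(0)+O(\eps).
\]
Equation \eqref{massive} conserves $m_1|\overline h'|^2-2\gamma^2\psi^\Omega(\overline h)$. Subtracting, we find $|\eps\vartheta'|^2\le C\eps$.

\subsection{Weak convergence of the acceleration}

We have shown that $(\eps\vartheta,h)\to(0,\overline h)$ in $C^1([0,T])$. The weak-$\star$ convergence in $W^{2,\infty}(0,T)$ is therefore a consequence of the following bound, proved in Subsection~\ref{sec:acc}.

\begin{prop}\label{prop:acc}
In Case (i), $|p'|\le C$ on $[0,T_{\eps,\delta})$.
\end{prop}

This completes the proof of Theorem~\ref{thm:i}. \qed

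\section{The massless limit in Case (ii): Proof of Theorem \ref{thm:ii}}\label{sec:ii}

Here $\gamma\neq0$ and $\mu\to0$. Since $\psi^\Omega\to+\infty$ at $\partial\Omega$, we can fix $\delta$ such that
\begin{equation}\label{level}
\{\psi^\Omega\le\psi^\Omega(0)+1\}\subset\Omega_{2\delta}.
\end{equation}
We work on $[0,T_{\eps,\delta})$. The constants $C$ do not depend on time.

\subsection{The guiding center}

Define
\[
z=\frac1\gamma P^\perp,\qquad Y(t)=\sup_{0\le s\le t}\Big(1+\frac{\cK(s)}\mu\Big)^{1/2}.
\]
Since $\eps\le\sqrt\mu$, $m_\eps\le C\mu$ and $\sqrt\cK\le\sqrt\mu\,Y$, we have
\[
\rho+m_\eps|h'|\le C\mu Y .
\]
Hence \eqref{P} gives
\begin{equation}\label{zc}
|z-c|\le C\mu Y .
\end{equation}
As $\cK\le C$, the right side is $O(\sqrt\mu)$, so $z\in\Omega_{\delta/2}$ for small $\eps$. On this set $\psi^\Omega$ and $u^\Omega$ are Lipschitz. By \eqref{dP} and \eqref{zc},
\begin{equation}\label{dz}
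z'=\gamma u^\Omega(c)+O(\mu Y)=\gamma u^\Omega(z)+O(\mu Y).
\end{equation}

\subsection{Uniform estimate}

The field $u^\Omega$ is orthogonal to $\nabla\psi^\Omega$, so \eqref{dz} implies $\frac{d}{dt}\psi^\Omega(z)=O(\mu Y)$. We integrate and use \eqref{zc} at times $0$ and $t$. Since $Y$ is nondecreasing,
\begin{equation}\label{drift}
\big|\psi^\Omega(c(t))-\psi^\Omega(c(0))\big|\le C\mu(1+t)Y(t).
\end{equation}
Inserting this in \eqref{E}, with $\cK(0)\le C\mu$, we obtain $\cK(t)\le C\mu(1+t)Y(t)$. Taking the supremum over $[0,t]$ gives $Y(t)^2\le C(1+t)Y(t)$, that is
\begin{equation}\label{Y}
Y(t)\le C(1+t).
\end{equation}

\subsection{Passage to the limit}

\noindent\emph{Lifespan.} By \eqref{drift} and \eqref{Y}, there is a constant $C_1$ such that
\[
\psi^\Omega(c(t))\le\psi^\Omega(0)+C_1\eps+C_1\mu(1+t)^2 .
\]
If $C_1\eps\le\frac12$ and $1+t\le(2C_1\mu)^{-1/2}$, then $c(t)\in\Omega_{2\delta}$ by \eqref{level}. By \eqref{boot}, for small $\eps$,
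\[
T_\eps\ge T_{\eps,\delta}>(2C_1\mu)^{-1/2}-1 .
\]
This gives the announced bound on $T_\eps$.

\medskip\noindent\emph{Position.} Fix $T>0$. For small $\eps$ we have $T<T_{\eps,\delta}$. By \eqref{dz} and \eqref{Y}, $z$ solves the point vortex equation on $[0,T]$ up to an error bounded by $C_T\mu$. By \eqref{zc}, $|z(0)|\le C(\eps+\mu)$. Gronwall's lemma gives $|z-\overline h|\le C_T(\eps+\mu)$. With \eqref{zc} and $|c-h|\le C\eps$, we deduce
\begin{equation}\label{rate}
|c-\overline h|+|h-\overline h|\le C_T(\eps+\alpha_\eps)\quad\text{on }[0,T].
\end{equation}
This proves (a).

\medskip\noindent\emph{Velocity.} The inertia of the solid and that of the fluid give respectively
\begin{equation}\label{vel}
\alpha_\eps|c'|^2\le C\alpha_\eps|p|^2\le C\mu Y^2,\qquad
\eps^2|c'|^2\le C(\eps+k)^2\le C\mu Y^2 ,
\end{equation}
where we used \eqref{st:lower} for the second estimate. Adding them, we get $|c'|\le CY\le C_T$. Together with \eqref{rate}, this proves (b).

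If $\cS_0$ is not a disk, Proposition~\ref{prop:static} allows us to replace $c'$ by $p$ in the second estimate of \eqref{vel}, so $|p|\le CY$. If $\eps^2=O(\alpha_\eps)$, the first estimate alone bounds $p$. In both cases (c) follows from \eqref{rate}. \qed

\section{Estimates of the fluid velocity: Proofs of Propositions \ref{prop:static} and \ref{prop:acc}}\label{sec:est}

\subsection{The static estimate: Proof of Proposition \ref{prop:static}}\label{sec:static}

Let $\langle a\rangle$ denote the mean of a function $a$ over $\partial\cS$. The trace and Poincar\'e inequalities hold in the fixed connected domain $B(0,R_0)\setminus\cS_0$, and the Dirichlet integral is invariant under similarities. By \eqref{ball}, we therefore have
\begin{equation}\label{trace}
\int_{\partial\cS}|a-\langle a\rangle|\ds\le C\eps\,\|\nabla a\|_{L^2(\cF)}\quad\text{for all }a\in H^1(\cF).
\end{equation}

The field $U$ in \eqref{split} is $\nabla^\perp\chi$, where
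\[
\chi=\int\cG(\cdot,y)\dl(y)=N+r,\qquad r=\int g(\cdot,y)\dl(y).
\]
We have $\Delta\chi=\lambda$ in $\Omega$, $\chi=0$ on $\partial\Omega$, and $|\nabla r|\le C$ in $\cB$. Since $N$ is constant on $\cS$,
\begin{equation}\label{Un}
U\cdot n=\partial_\tau r=O(1)\quad\text{on }\partial\cS .
\end{equation}
In $\cF$ the field $U$ is divergence-free and irrotational. It is tangent to $\partial\Omega$ and has circulation $1$ around $\cS$. Thus $v$ has neither flux nor circulation around $\cS$, and we may write
\[
v=\nabla\phi=\nabla^\perp f,\qquad\langle\phi\rangle=\langle f\rangle=0 .
\]
The functions $\phi$ and $f$ are harmonic, and $f$ is constant on $\partial\Omega$. By \eqref{trace},
\begin{equation}\label{key}
\int_{\partial\cS}\big(|\phi|+|f|\big)\ds\le C\eps k .
\end{equation}
All the assertions follow from this inequality.

\medskip\noindent\textbf{Proof of \eqref{st:energy}.}
We expand $|u|^2=|v|^2+2\gamma U\cdot v+\gamma^2|U|^2$. By \eqref{Un} and \eqref{key},
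\[
\int_\cF U\cdot v\dx=\int_{\partial\cS}\phi\,U\cdot n\ds=O(\eps k).
\]
Inside $\cS$ we have $\nabla\chi=\nabla r=O(1)$. Hence
\[
\int_\cF|U|^2\dx=\int_\Omega|\nabla\chi|^2\dx+O(\eps^2)=-\int\chi\dl+O(\eps^2)
=-\kappa_\eps-\iint g\dl\dl+O(\eps^2).
\]
We apply Taylor's formula to $g$ in $\cB\times\cB$ at $(c,c)$. The linear terms integrate to zero, because $c$ is the barycenter of $\lambda$. So the double integral equals $2\psi^\Omega(c)+O(\eps^2)$.

\medskip\noindent\textbf{Proof of \eqref{st:far}.}
The function $\cG(x,y)$ has bounded derivatives for $x\in\overline\Omega\setminus\Omega_{\delta/4}$ and $y\in\Omega_{\delta/2}$. Taylor's formula in $y$ at $c$ therefore gives $U=V_c+O(\eps^2)$ on $\partial\Omega$, the linear term vanishing as before.

Next we use Green's representation formula for $f$ in $\cF$. By \eqref{conv}, $\partial_nf=-\partial_\tau\phi$ on $\partial\cS$. After an integration by parts along this curve, the formula reads
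\[
f(x)=f|_{\partial\Omega}+\int_{\partial\cS}\big(f\,\partial_n\cG(x,\cdot)-\phi\,\partial_\tau\cG(x,\cdot)\big)\ds .
\]
Differentiating in $x$ near $\partial\Omega$ and using \eqref{key}, we get $v=O(\eps k)$ on $\partial\Omega$.

\medskip\noindent\textbf{Proof of \eqref{st:upper}.}
On $\partial\cS$ we have $|u_\cS|\le C|p|$. By \eqref{Un} and \eqref{key},
\begin{equation}\label{kelvin}
k^2=\int_{\partial\cS}\phi\,(u_\cS-\gamma U)\cdot n\ds\le C\eps k\,(1+|p|).
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{st:lower} and of the last assertion.}
Let $\sigma=\sigma[q']$ be as in \eqref{sigma}. On $\partial\cS$ we have $\partial_\tau f=v\cdot n=\partial_\tau(\sigma-\gamma r)$. Thus $\sigma-\langle\sigma\rangle=f+\gamma(r-\langle r\rangle)$, and
\begin{equation}\label{sig}
\int_{\partial\cS}|\sigma-\langle\sigma\rangle|\ds\le C\eps k+C\eps^2=C\rho .
\end{equation}
In the variable $X\in\partial\cS_0$, the left side equals $\eps^2\mathsf N\big(\eps\vartheta',R(\vartheta)^th'\big)$. Here $\mathsf N(\omega,\ell)$ is the $L^1(\partial\cS_0)$ norm of the function $\frac\omega2|X|^2-\ell^\perp\cdot X$ minus its mean. This defines a seminorm on $\R^3$. If it vanishes at a nonzero vector, then $\partial\cS_0$ lies in a circle or in a line.

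If $\cS_0$ is not a disk, $\mathsf N$ is therefore a norm, and $\eps^2|p|\le C\rho$. Since $|c'|+\sup_\cS|u_\cS|\le C|p|$, we obtain
\begin{equation}\label{both}
\eps^2|c'|+\Big|\int_\cS u_\cS\dx\Big|\le C\rho .
\end{equation}
If $\cS_0$ is a disk, we write $u_\cS=c'+\vartheta'(x-c)^\perp$. Then $\sigma-\langle\sigma\rangle=-c'^\perp\cdot(x-c)$ on $\partial\cS$, and $\int_\cS u_\cS\dx=|\cS|c'$. So \eqref{sig} gives \eqref{both} again.

Finally, the divergence theorem and \eqref{bc} give
\[
\int_\cF u\dx=\int_{\partial\cS}x\,(u_\cS\cdot n)\ds=-\int_\cS u_\cS\dx .
\]
This proves \eqref{st:lower}. \qed

\subsection{The acceleration in Case (i): Proof of Proposition \ref{prop:acc}}\label{sec:acc}

If a vector field $A$ is divergence-free and irrotational, the symmetric tensor $\Sigma=\frac12|A|^2{\rm Id}-A\otimes A$ is divergence-free. For a smooth bounded domain $D$ and a smooth field $Z$, this gives Rellich's identity
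\begin{equation}\label{rellich}
\int_{\partial D}\Big(\frac12|A|^2Z\cdot n-(A\cdot n)(A\cdot Z)\Big)\ds=\int_D\Sigma:\nabla Z\dx .
\end{equation}
We use it twice.

First, take $D=\cF$ and $Z$ supported in $\cB$, with $Z=n$ on $\partial\cS$ and $|\nabla Z|\le C/\eps$. Such a field is obtained by rescaling a fixed one. We get
\begin{equation}\label{rell2}
\int_{\partial\cS}|A|^2\ds\le2\int_{\partial\cS}|A\cdot n|^2\ds+\frac C\eps\int_\cF|A|^2\dx .
\end{equation}

Second, let $H=\nabla^\perp N$ outside $\cS$. This field is tangent to $\partial\cS$, and $|H|\le C/\eps$ there by scaling. Take $A=H$, $Z=\xi[q^*]$ and $D=B(h,L)\setminus\cS$. The right side of \eqref{rellich} vanishes because $\nabla Z$ is antisymmetric. On the circle $|x-h|=L$ we have, as $L\to\infty$,
\[
|H|=O(L^{-1}),\qquad H\cdot n=O(L^{-2}),\qquad Z\cdot n=O(1),\qquad H\cdot Z=O(1).
\]
The contribution of this circle thus tends to zero, and we recover the classical fact that a pure circulation exerts no force or torque:
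\begin{equation}\label{dalembert}
\int_{\partial\cS}|H|^2\,\xi[q^*]\cdot n\ds=0 .
\end{equation}

Now fix a time in $[0,T_{\eps,\delta})$. Since $\cK\le C$ and $\alpha_\eps=1$, we have $|p|\le C$, and $k\le C\eps$ by \eqref{st:upper}. We take $q^*=q''$ in \eqref{ode}. The left side is at least $|p'|^2/C$. Let us bound the right side, writing $\|\cdot\|$ for the norm of $L^2(\partial\cS)$.

On $\partial\cS$ we have $|\partial_n\varphi^*|\le C|p'|$. Green's formula and \eqref{trace} give $\|\nabla\varphi^*\|_{L^2(\cF)}\le C\eps|p'|$, as in \eqref{kelvin}. We also have $|v\cdot n|\le C$ on $\partial\cS$. Applying \eqref{rell2} to $\nabla\varphi^*$ and to $v$, we get
\[
\|\nabla\varphi^*\|\le C\eps^{1/2}|p'|,\qquad\|v\|\le C\eps^{1/2}.
\]
Write $u=\gamma H+\tilde u$, where $\tilde u=v+\gamma\nabla^\perp r$. Since $|w|\le C(1+|u|)$ on $\partial\cS$,
\[
\|\tilde u\|\le C\eps^{1/2},\qquad\|H\|+\|w\|\le C\eps^{-1/2}.
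\]
The term $\gamma^2|H|^2$ in $|u|^2$ does not contribute to \eqref{ode}, by \eqref{dalembert}. The right side of \eqref{ode} is therefore bounded by
\[
C|p'|\big(\|H\|\,\|\tilde u\|+\|\tilde u\|^2\big)+\|w\|\,\|\nabla\varphi^*\|\le C|p'| .
\]
Hence $|p'|\le C$. \qed

\end{document}
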